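\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usetikzlibrary{decorations.pathreplacing}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The unexpected rational blowdown from a four-strand braid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beke, Plamenevskaya and Starkston found a two-parameter family of rational
surface singularities that have no rational homology disk smoothings, but whose
contact links bound Stein rational homology disks. Their fillings come from
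immersed disk arrangements, obtained by long sequences of moves on braided
wiring diagrams. We give a short proof of their theorem. One identity in the
braid group on four strands yields a pair of nodal disks, and the required
arrangements consist of parallel copies of these two disks, completed by
explicit polynomial models. The construction is the same for all values of the
parameters.
\end{abstract}

\maketitle

\section{Introduction}

A rational blowdown cuts a plumbing of spheres out of a 4-manifold and glues in
a rational homology disk ($\Q$HD) with the same boundary. Fintushel and Stern
introduced this surgery \cite{FS}, and Symington made it symplectic \cite{Sym}.
When the plumbing is the resolution of a normal surface singularity, the
symplectic version calls for a $\Q$HD filling of the link with its canonical
contact structure. The classical examples are Milnor fibers of $\Q$HD
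smoothings.

The singularities with such smoothings are now known. Stipsicz--Szab\'o--Wahl
\cite{SSW} confined their resolution graphs to a few families, and
Bhupal--Stipsicz \cite{BS} settled the star-shaped case. Wahl \cite{Wahl}
excluded most graphs with two nodes and conjectured that only weighted
homogeneous singularities occur. His conjecture was recently proved
\cite{BPSS,ParkShin}.

The symplectic problem has a different answer. Let $G_{k,n}$ be the tree of
spheres in Figure~\ref{fig:graph}. Its first node has weight $-2$ and carries
leaves $-2$ and $-3$. A chain of $k$ vertices of weight $-2$ joins it to a
second node of weight $-3$. The second node carries a leaf $-(k+7)$ and an arm
consisting of $n$ vertices of weight $-2$ followed by a leaf $-(n+1)$. Write
$(Y_{k,n},\xi_{k,n})$ for the contact link of a singularity with this graph; it
depends only on the graph \cite{CNPP}.

\begin{theorem}[Beke--Plamenevskaya--Starkston \cite{BPS}]\label{thm:main}
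Let $k\geq 0$ and $n\geq 1$. Then $(Y_{k,n},\xi_{k,n})$ is the boundary of a
Stein rational homology disk, while no surface singularity with resolution graph
$G_{k,n}$ has a rational homology disk smoothing.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt},font=\small]
\node[dot,label=below:{$-3$}] (a) at (0,0) {};
\node[dot,label=below:{$-2$}] (A) at (1,0) {};
\node[dot,label=above:{$-2$}] (b) at (1,1) {};
\node[dot,label=below:{$-2$}] (c1) at (2,0) {};
\node (d1) at (3,0) {$\cdots$};
\node[dot,label=below:{$-2$}] (c2) at (4,0) {};
\node[dot,label=below:{$-3$}] (B) at (5,0) {};
\node[dot,label=above:{$-(k+7)$}] (L) at (5,1) {};
\node[dot,label=below:{$-2$}] (e1) at (6,0) {};
\node (d2) at (7,0) {$\cdots$};
\node[dot,label=below:{$-2$}] (e2) at (8,0) {};
\node[dot,label=below:{$-(n+1)$}] (f) at (9.3,0) {};
\draw (a)--(A)--(c1)--(d1)--(c2)--(B)--(e1)--(d2)--(e2)--(f);
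\draw (A)--(b);
\draw (B)--(L);
\draw[decorate,decoration=brace] (1.9,.25)--node[above=2pt]{$k$}(4.1,.25);
\draw[decorate,decoration=brace] (5.9,.25)--node[above=2pt]{$n$}(8.1,.25);
\end{tikzpicture}
\caption{The graph $G_{k,n}$.}
\label{fig:graph}
\end{figure}

Canedo and Urz\'ua \cite{CU} have since obtained $\C\mathrm{P}^2$ by a
symplectic rational blowdown along $G_{1,7}$.

The purpose of this note is to give a short proof of Theorem~\ref{thm:main}. We
keep the two earlier theorems on which \cite{BPS} rests. One, due to Wahl,
excludes the smoothings. The other, due to Plamenevskaya and Starkston
\cite{PS}, applies to all sandwiched singularities: it turns an arrangement of
immersed disks with prescribed boundary braid and weights into a Stein filling.
The filling is a $\Q$HD when the arrangement has as many marked points as disks,
and the difficulty is to find such an arrangement. In \cite{BPS} this is done by
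developing a calculus of moves on braided wiring diagrams with tangencies and
applying it to the Scott deformation. The sequence of moves depends on the
parity of $k$ and on whether $n=1$, and the diagrams have $2(k+n+6)$ strands.

We construct the arrangement directly, without using any result of \cite{BPS}.
The prescribed boundary is a cable of a braid on four strands, and a short
calculation writes this braid as a product of four simple factors. The
factorization describes two immersed disks, each with one node. We take $k+6$
parallel copies of the first disk and $n$ of the second. Parallel copies of a
node would normally meet in a grid of double points. Instead, we let the copies
of one branch vary in a pencil, and pass each copy of the other branch through
its own base point of the pencil. This leaves exactly one multiple point for
each disk.

The sandwiched presentation and the incidence pattern of the arrangement are
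those found in \cite{BPS}. The pencil is a geometric form of the daisy relation
\cite{PV,EMV}; see \cite{Hir} for its interpretation by line arrangements.
Building surfaces from braid factorizations is classical \cite{Rud}. What is new
here is the reduction of the whole family to one identity on four strands.

Section~\ref{s:germs} states the quoted theorems and describes the decorated
germ. Section~\ref{s:cables} discusses cables and the two local models, and
Section~\ref{s:braid} proves the braid identity. These are assembled in
Section~\ref{s:proof}. Throughout, we put
\[
m=k+6 .
\]

\section{Decorated germs, DJVS arrangements, and Stein fillings}\label{s:germs}

We use de Jong and van Straten's description of sandwiched singularities
\cite{dJvS}. Let $C$ be a plane curve germ with a positive integer weight
$w(C_i)$ on each branch $C_i$. Blow up the origin and the successive infinitely
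near points of each branch, until the multiplicities of $C_i$ at its blown-up
points add up to $w(C_i)$. Suppose that each branch then meets the exceptional
divisor transversally in a $(-1)$-curve of its own. The other exceptional curves
form the resolution graph $G$ of a sandwiched singularity, and $(C,w)$ is called
a \emph{decorated germ} for $G$.

Take coordinates in which no branch is tangent to $x=0$, and a Milnor ball
$D_x\times D_y$ whose boundary meets $C$ in a closed braid
$\partial C\subset\partial D_x\times\Int D_y$. A \emph{DJVS arrangement} is a
finite union $\Gamma=\bigcup\Gamma_i$ of smoothly immersed disks in
$D_x\times\Int D_y$, with a finite set of marked points on $\Gamma$, such that:
\begin{enumerate}
\item each disk, oriented compatibly with $D_x$, is a simple branched cover of
$D_x$ and is transverse to the boundary of the ball;
\item all intersections and self-intersections are marked, and are positive
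transverse multiple points modeled on complex lines;
\item the marked points and branch points lie over distinct interior points of
$D_x$.
\end{enumerate}
The arrangement is \emph{compatible} with $(C,w)$ if, for each $i$, we have
$\partial\Gamma_i=\partial C_i$ and the multiplicities of $\Gamma_i$ at the
marked points add up to $w(C_i)$. Let $W_\Gamma$ be the result of blowing up the
ball at the marked points and deleting tubular neighborhoods of the strict
transforms of the disks.

\begin{theorem}[{\cite[Theorem 1.1 and Section 2.2]{PS}}]\label{thm:ps}
If a DJVS arrangement $\Gamma$ is compatible with a decorated germ for $G$, then
$W_\Gamma$ is a Stein filling of the contact link with graph $G$.
\end{theorem}

For the statement about smoothings, recall the class $\mathcal C$ of \cite{SSW}.
One starts from the star with center $-1$ and leaves $-2,-3,-6$, repeatedly
blows up the $(-1)$-vertex or an edge adjacent to it, and finally changes the
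weight $-1$ to $-2$. We call the original center the initial node.

\begin{theorem}[{\cite[Introduction and Theorem 8.6]{Wahl}}]\label{thm:wahl}
Suppose that a graph in $\mathcal C$ has exactly two nodes, both of valency
three, and that the non-initial node has weight at most $-3$. Then no
singularity with this graph has a $\Q$HD smoothing.
\end{theorem}

From now on $C$ is the germ with the following $m+n$ branches and weights:
\begin{equation}\label{eq:germ}
\begin{aligned}
C_j&:\ x=t^2,\ \ y=t^3+t^{m-2}+jt^{m-1}, &\quad w(C_j)&=m+1
   &\quad&(1\le j\le m),\\
C'_l&:\ x=t^2,\ \ y=t^3+lt^{m+n-1}, & w(C'_l)&=m+n+1 &&(1\le l\le n).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:germ}
This is a decorated germ for $G_{k,n}$.
\end{lemma}

\begin{proof}
Each branch has multiplicity sequence $2,1,1,\dots$, so $C_j$ is blown up $m$
times and $C'_l$ is blown up $m+n$ times. If the parametrizations $y_1,y_2$ of
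two branches first differ in degree $r\ge4$, their intersection number is
\[
\ord_t\,\bigl(y_1(t)-y_2(t)\bigr)\bigl(y_1(t)-y_2(-t)\bigr)=r+3 .
\]
By Noether's formula they share exactly $r$ infinitely near points, counting the
origin. Thus the first $m-2$ blowups are common to all branches. There follow
one blowup common to the $C_j$, a chain of $n+1$ blowups common to the $C'_l$,
and a last, separate blowup on each branch.

The first three blowups produce the chain $-3,-1,-2$, and every later center
lies on just one exceptional curve. Of the common curves $E_3,\dots,E_{m-2}$,
the last is blown up twice and the others once. They give the two nodes and the
$k$ vertices between them. The curve common to the $C_j$ is blown up $m$ times
and gives the leaf $-(k+7)$. In the chain common to the $C'_l$, the first $n$
curves are blown up once and the last $n$ times. This gives the remaining arm.
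\end{proof}

\section{Cables and local models}\label{s:cables}

Closed braids lie over circles in the $x$-plane and are oriented
counterclockwise. Isotopies are through closed braids, so isotopy classes
correspond to conjugacy classes in the braid group. The generator $\sigma_i$ is
a counterclockwise half-twist; for example, $y^2=x$ over $|x|=1$ is the closure
of $\sigma_1$. The trace of an isotopy is a union of disjoint annuli covering a
collar of the circle. We may therefore glue two surfaces whose boundary braids
are isotopic without creating intersections or branch points.

\subsection{Parallels}
Let $L$ be a component of a closed braid, and let $v\colon L\to\C^*$ be a smooth
function with winding number $d$. For small $\eps>0$, we call the curves
\begin{equation}\label{eq:parallel}
\{(x,\,y+j\eps v(x,y)) : (x,y)\in L\},\qquad 1\le j\le r,
\end{equation}
\emph{$r$ parallels of $L$ with winding $d$}. Suppose that each component of a
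braid is replaced by parallels. Functions with equal winding numbers are
homotopic, so the result is determined up to isotopy by the original braid and
the pairs $(r,d)$. Nothing changes if we add to $y+j\eps v$ a term
$\eps u+O(\eps^2)$, with $u$ a function on $L$ independent of $j$. Indeed, while
this term is scaled to zero, distinct parallels differ by
$(j-j')\eps v+O(\eps^2)\neq0$.

In the braid group $B_4$, put
\[
a=\sigma_1,\quad b=\sigma_2,\quad c=\sigma_3,\qquad
s=bacb,\quad g=ac,\qquad \beta=a^{2m-4}s^3 .
\]
The braid $s$ crosses the pair of strands $1,2$ with the pair $3,4$. Hence
$sa=cs$ and $sc=as$, and $g$ commutes with $s$. The closure of $\beta$ has two
components, formed by the strands $\{1,3\}$ and $\{2,4\}$.

\begin{prop}\label{prop:boundary}
The braid $\partial C$ is obtained from the closure of $\beta$ by taking $m$
parallels of the first component with winding $m-1$, and $n$ parallels of the
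second with winding $m+n-1$. These are the $\partial C_j$ and the
$\partial C'_l$, respectively.
\end{prop}

\begin{proof}
On a small circle $|t|=\delta$ we have
$|t^3|\gg|t^{m-2}|\gg|t^{m-1}|\gg|t^{m+n-1}|$. Multiplying the last term of each
branch in \eqref{eq:germ} by a factor decreasing from $1$ to $\eps$ is therefore
an isotopy. It exhibits $\partial C$ as the stated parallels of the two curves
$y=t^3+t^{m-2}$ and $y=t^3$. In the same way, these two curves are parallels
with winding $m-2$ of $(t^2,t^3)$, the closure of $\sigma_1^3\in B_2$. Doubling
with constant $v$ turns each $\sigma_1$ into $s$, and each unit of winding adds
a full twist $a^2$. This gives $\beta$. The order of the two components does not
matter, because $g$ commutes with $\beta$ and exchanges them.
\end{proof}

\subsection{Two local models}
Both models lie over the disk $|x|\le1$, and $\eps>0$ is small.

\begin{lemma}\label{lem:parabolas}
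The curves $y^2=x-j\eps$, $1\le j\le r$, are disjoint disks, each with one
simple branch point. Their boundaries are $r$ parallels of $y^2=x$ with winding
$-1$.
\end{lemma}

\begin{proof}
The first statement is clear. On $|x|=1$ we have
$y=y_0-j\eps/(2y_0)+O(\eps^2)$, where $y_0^2=x$, and $y_0$ goes once around the
unit circle.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $r\ge1$, $r'\ge0$, and $q(x)=(x-\eps)(x-2\eps)\cdots(x-r\eps)$. Consider the
graphs
\[
H_j:\ y=j\eps\,q(x),\qquad V_j:\ y=3(x-j\eps),\qquad H'_l:\ y=(1+l\eps)\,q(x),
\]
where $1\le j\le r$ and $1\le l\le r'$.
\begin{enumerate}
\item The graphs meet only at the $r$ points $(i\eps,0)$, $1\le i\le r$. Those
passing through $(i\eps,0)$ are all the $H_j$, all the $H'_l$, and $V_i$. They
are pairwise transverse there.
\item On $|x|=1$, the $H_j$ are parallels of $y=0$ with winding $r$, the $V_j$
are parallels of $y=3x$ with winding $0$, and the $H'_l$ are parallels of
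$y=x^r$ with winding $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $H_j$ and $H'_l$ are distinct members of the pencil $y=\mu q(x)$, with
$0<\mu<2$. Two of them meet exactly at the zeros of $q$, and transversally
because these zeros are simple. The lines $V_j$ are disjoint. For $|x|\le1$ we
have
\[
\left|\frac{\mu\, q(x)}{x-j\eps}\right|\le 2(1+r\eps)^{r-1}<3 .
\]
So $V_j$ meets $y=\mu q(x)$ only at $x=j\eps$, and with a different slope. This
proves (1). For (2), write $q=x^r+\eps u(x)+O(\eps^2)$ on $|x|=1$. The three
families become
\[
j\eps x^r+O(\eps^2),\qquad 3x-3j\eps,\qquad x^r+l\eps x^r+\eps u+O(\eps^2).
\qedhere
\]
\end{proof}

\section{A factorization on four strands}\label{s:braid}

Let $J=ba^2b$, the braid in which strand $3$ travels once around strands $1$ and
$2$. It commutes with $a$.

\begin{prop}\label{prop:factor}
We have $\beta=\lambda\,\tau'\,\nu\,\tau$, where
\begin{itemize}
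\item $\lambda=a^{2m}J$;
\item $\tau$ and $\tau'$ are conjugates of generators, exchanging the strands
$1,3$ and $2,4$, respectively;
\item $\nu$ is conjugate to the square of a generator, and twists the strands
$2$ and $4$.
\end{itemize}
\end{prop}

\begin{proof}
The braid relations give $aba^2=b^2ab$, $a^{-1}ba=bab^{-1}$ and
$cbc^{-1}=b^{-1}cb$. First,
\[
JcJc^{-1}=ba^2\,(bcb)\,a^2bc^{-1}=bac\,(aba^2)\,(cbc^{-1})=bac\,b^2\,acb=s^2 .
\]
Since $cJc^{-1}=gJg^{-1}$, and $g$ commutes with $a$ and $s$, it follows that
\[
\beta=a^{2m-4}\,J\,gJg^{-1}\,s=\lambda\cdot g\,(a^{-4}Js)\,g^{-1}.
\]
Next,
\begin{align*}
Js&=ba^2\,(b^2ab)\,b^{-1}cb=ba^3ba^2\cdot b^{-1}cb,\\
a^{-2}ba^3b&=a^{-1}(bab^{-1})a^2b=(a^{-1}ba)(b^{-1}a^2b).
\end{align*}
Combining these two lines, we obtain
\[
a^{-4}Js=(a^{-3}\,b\,a^3)\,(a^{-2}b^{-1}\,a^2\,ba^2)\,(b^{-1}c\,b).
\]
The first factor exchanges strands $1,3$, the second twists strands $1,3$, and
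the third exchanges strands $2,4$. Conjugation by $g$ interchanges the pairs
$\{1,3\}$ and $\{2,4\}$, and turns the three factors into $\tau'$, $\nu$ and
$\tau$.
\end{proof}

\begin{remark}
The factorization describes two disks with one node each, where the second disk
has contact of order $m$ with a branch of the first at its node. It was
suggested by the cubics $y^2=(x-1)^2(x+2)$ and $y^2=(x+\frac12)^2(x-1)$, which
meet in this way with contact of order one. We will not need this description.
\end{remark}

\section{$\Q$HD fillings via cabling}\label{s:proof}

\begin{prop}\label{prop:arrangement}
The decorated germ \eqref{eq:germ} has a compatible DJVS arrangement with $m+n$
marked points.
\end{prop}

\begin{proof}
\emph{Step 1: four sheets.} Remove the interiors of four disjoint round disks
$U_1,\dots,U_4$ from $\Int D_x$, and call the remaining part of $D_x$ by $F$.
The group $\pi_1(F)$ is free on four loops around the holes whose product is
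$\partial D_x$. Send these loops to $\lambda,\tau',\nu,\tau$. This homomorphism
is induced by a smooth map from $F$ to the space of unordered quadruples of
distinct points in $\C$. The graph of the map is an embedded surface in
$F\times\C$ that covers $F$ with degree four. By Proposition~\ref{prop:factor},
its outer boundary is the closure of $\beta$, and it has two components: $S$,
formed by the sheets $1,3$, and $S'$, formed by the sheets $2,4$.

Identify each $U_i$ with $|x|\le1$ by a complex affine map. After isotopies in
collars, the inner boundary circles of $S$ and $S'$ are as in the following
table. The numbers in brackets will be used in Step 2.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|ll|ll}
\text{hole}&\text{braid}&\multicolumn{2}{c|}{\text{circles of }S}
 &\multicolumn{2}{c}{\text{circles of }S'}\\ \hline
U_1&\lambda& y=0\ \ [m] & y=3x\ \ [0] & y=x^m\ \ [m] & y=4\ \ [0]\\
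U_2&\tau'  & y=4\ \ [0] & y=5\ \ [0]  & y^2=x\ \ [-1] & \\
U_3&\nu    & y=4\ \ [0] & y=5\ \ [0]  & y=0\ \ [n] & y=3x\ \ [0]\\
U_4&\tau   & y^2=x\ \ [-1] &          & y=4\ \ [0] & y=5\ \ [0]
\end{array}
\]
To check the first row, number the strands $0,x^m,3x,4$ in this order. The
second strand circles the first $m$ times and the third circles both once, which
gives $a^{2m}J$. The last three rows are the closures of a generator, its
square, and a generator, with the strands specified in
Proposition~\ref{prop:factor}.

Capping the inner circles of $S$ by the disks with the same equations gives a
connected double cover of $D_x$ with one simple branch point. Hence $S$ is a
disk with holes, and so is $S'$.

\smallskip
\emph{Step 2: parallel copies.} The inner circles form a basis of
$H_1(S\sqcup S')$. So there is a smooth function $v\colon S\sqcup S'\to\C^*$
whose winding numbers on them are the bracketed numbers. On each of the two
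surfaces the outer circle is homologous to the sum of the inner ones. The
winding numbers of $v$ on the outer circles of $S$ and $S'$ are therefore
\[
m-1\qquad\text{and}\qquad m+n-1 .
\]
Apply formula \eqref{eq:parallel} to the whole surfaces, taking $m$ copies
$S_1,\dots,S_m$ of $S$ and $n$ copies $S'_1,\dots,S'_n$ of $S'$. For small
$\eps$ these are disjoint embedded double covers of $F$. By
Proposition~\ref{prop:boundary}, their outer boundary is isotopic to
$\partial C$, with $S_j$ corresponding to $C_j$ and $S'_l$ to $C'_l$.

\smallskip
\emph{Step 3: filling the holes.} Over each $\partial U_i$ we now have parallels
of the circles in the table, with the bracketed windings. Cap the parallels of
$y=4$ and $y=5$ by the horizontal disks $y=4+j\eps$ and $y=5+j\eps$. The other
circles bound the local models, all of which lie in $|y|<4$:
\begin{itemize}
\item over $U_1$, use Lemma~\ref{lem:pencil} with $(r,r')=(m,n)$, attaching
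$H_j$ and $V_j$ to $S_j$, and $H'_l$ to $S'_l$;
\item over $U_3$, use Lemma~\ref{lem:pencil} with $(r,r')=(n,0)$, attaching
$H_l$ and $V_l$ to $S'_l$;
\item over $U_2$ and $U_4$, use Lemma~\ref{lem:parabolas} with $r=n$ and $r=m$,
respectively.
\end{itemize}
This completes $S_j$ and $S'_l$ to immersed surfaces $\Gamma_j$ and $\Gamma'_l$.
Each is a connected double cover of $D_x$ with one simple branch point, hence a
disk. Rescale $y$ so that the disks lie in $D_x\times\Int D_y$, and use an
isotopy in the outer collar to make their boundary equal to $\partial C$.

\smallskip
\emph{Step 4: marked points.} The only intersections are the $m$ base points
$P_1,\dots,P_m$ of the pencil over $U_1$ and the $n$ base points $Q_1,\dots,Q_n$
of the pencil over $U_3$. Mark these. They are transverse intersections of
smooth complex curves, and the marked points and branch points have distinct
$x$-coordinates. Thus we have a DJVS arrangement.

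By Lemma~\ref{lem:pencil}(1), the disk $\Gamma_j$ passes twice through $P_j$,
once through every other $P_i$, and through no $Q_i$. Its total multiplicity is
$m+1$. The disk $\Gamma'_l$ passes once through every $P_i$, twice through
$Q_l$, and once through every other $Q_i$. Its total multiplicity is $m+n+1$.
These are the weights in \eqref{eq:germ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ be the arrangement of Proposition~\ref{prop:arrangement}. By
Lemma~\ref{lem:germ} and Theorem~\ref{thm:ps}, $W=W_\Gamma$ is a Stein filling
of $(Y_{k,n},\xi_{k,n})$. Each of the $m+n$ blowups raises the Euler
characteristic by one, and deleting each of the $m+n$ disks lowers it by one, so
$\chi(W)=1$. Being Stein, $W$ has handles of index at most two. Hence
$b_3(W)=b_4(W)=0$, and $H_1(Y_{k,n})\to H_1(W)$ is onto. The link of a negative
definite tree of spheres is a rational homology sphere, so $b_1(W)=0$. It
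follows that $b_2(W)=0$, and $W$ is a rational homology disk.

It remains to see that $G_{k,n}$ belongs to $\mathcal C$. Starting from the star
with center $-1$ and leaves $-2,-3,-6$, blow up the edge ending at the last leaf
$k+1$ times. Then blow up the $(-1)$-vertex, and blow up the edge ending at the
new leaf $n$ times. Changing $-1$ to $-2$ gives $G_{k,n}$. Both nodes have
valency three and the non-initial one has weight $-3$, so
Theorem~\ref{thm:wahl} excludes a $\Q$HD smoothing.
\end{proof}

\end{document}
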